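\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathtt{m}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Correlation length of the two-dimensional random field Ising model via tent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Wirth proved that the planar Ising model in a Gaussian random field of strength $\epsilon$ has correlation length $e^{\Theta(\epsilon^{-4/3})}$ at zero temperature, and that the upper bound holds at every temperature. We give a short, self-contained proof of both bounds. The upper bound follows by raising the bottom side of a square by a random sum of tent functions. The lower bound follows from one weighted union bound over rounded polygons, with no use of generic chaining or of concentration for suprema.
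\end{abstract}

\section{Introduction}

Attach independent standard Gaussian variables $h_v$ to the vertices $v\in\Z^2$, and write $\P$ and $\E$ for probability and expectation over them. Given $\epsilon>0$ and a finite set $U\subset\Z^2$, the random field Ising model (RFIM) in $U$ with plus or minus boundary condition has Hamiltonian
\[
H^\pm_U(\sigma)=-\sum_{\{u,v\}\subset U,\ u\sim v}\sigma_u\sigma_v\ \mp\sum_{u\in U,\ v\notin U,\ u\sim v}\sigma_u\ -\ \epsilon\sum_{u\in U}h_u\sigma_u\,,\qquad \sigma\in\{-1,1\}^U,
\]
where $u\sim v$ means that $u$ and $v$ are nearest neighbors. For $0\leq\beta<\infty$, let $Z_U^\pm=\sum_\sigma e^{-\beta H_U^\pm(\sigma)}$ and let $\langle\cdot\rangle_U^\pm$ be the average with weights $e^{-\beta H_U^\pm(\sigma)}/Z_U^\pm$. For $\beta=\infty$, the same symbol denotes evaluation at the almost surely unique minimizer of $H_U^\pm$. The effect of the boundary on the spin at $v\in U$ is
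\[
D_v(U)=\tfrac12\big(\langle\sigma_v\rangle_U^+-\langle\sigma_v\rangle_U^-\big)\,.
\]
With $o$ the origin and $\Lambda_N=\{-N,\dots,N\}^2$, the boundary influence and the correlation length are
\[
\m_{\beta,\Lambda_N,\epsilon}=\E D_o(\Lambda_N)\,,\qquad
\psi(\beta,\m,\epsilon)=\min\{N\geq1:\m_{\beta,\Lambda_N,\epsilon}\leq\m\}\,.
\]
Our purpose is to give a simple proof of the main theorem of \cite{DW}.

\begin{theorem}[Ding and Wirth]\label{thm:main}
For each $\m\in(0,1)$ there are $C,\epsilon_0>0$, depending only on $\m$, such that
\begin{align*}
\psi(\beta,\m,\epsilon)&\leq e^{C\epsilon^{-4/3}} &&\text{for all }\beta\in[0,\infty]\text{ and }\epsilon>0\,,\\
\psi(\infty,\m,\epsilon)&\geq e^{C^{-1}\epsilon^{-4/3}} &&\text{for all }0<\epsilon\leq\epsilon_0\,.
\end{align*}
\end{theorem}

\begin{remark}
The restriction to small $\epsilon$ in the lower bound is implicit in \cite{DW}. Some restriction is needed, since the upper bound forces $\psi=1$ for large $\epsilon$. This is the only obstruction: once $C\geq\epsilon_0^{-4/3}/\log2$, the lower bound holds for every $\epsilon$ with $\psi(\infty,\m,\epsilon)>1$.
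\end{remark}

Imry and Ma \cite{IM} predicted that an arbitrarily weak random field destroys long range order in the plane, and Aizenman and Wehr \cite{AW} proved it. For fixed $\epsilon$, successively faster decay of the boundary influence was obtained in \cite{Cha,AP}, and exponential decay in \cite{DX,AHP}. Theorem~\ref{thm:main} concerns the scale at which this decay begins. Its lower bound was later extended to low temperatures in \cite{DZ} and to all temperatures below the critical one in \cite{DHX}. We do not treat those extensions.

For the upper bound, Ding and Wirth grow a polygon by attaching thin triangles. Each triangle is accepted or rejected according to the field near its tip, and progress is measured by a difference of free energies whose increments are monotone in the field. We keep these ideas. Two later works are also close to ours. Su and Sun \cite[Section 3.1]{SS}, working with the random-bond Potts model, base each decision on a linear statistic and handle the earlier decisions by Harris's inequality, while citing \cite{DW} for the geometry of the polygons. Our Lemma~\ref{lem:step} is a Gaussian counterpart of their Steps 2 and 3. Otto, Palmieri and Wagner \cite[Lemma 6]{OPW} replace polygons by graphs in a linearized model without spins. We observe that graphs suffice for the RFIM itself. The geometric lemmas of \cite{DW} then reduce to a geometric series. The perimeter is estimated only once, by orthogonality, and the gain from a triangle is estimated by one application of the Cauchy--Schwarz inequality.

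The lower bound rests on an estimate for the greedy lattice animal normalized by its boundary size. Write $h(A)=\sum_{v\in A}h_v$, and let $\partial A$ be the set of edges joining $A$ to $\Z^2\setminus A$.

\begin{theorem}\label{thm:animal}
There is an absolute constant $C_0$ such that, for all $N\geq1$ and $\lambda\geq\log(2N)$,
\[
\P\Big(\max_{\emptyset\neq A\subset\Lambda_N}\frac{|h(A)|}{|\partial A|}>C_0\lambda^{3/4}\Big)\leq e^{-\lambda}\,.
\]
\end{theorem}

This is a Gaussian form of the discrepancy bound behind the grid matching theorem of Leighton and Shor \cite{LS}. In \cite{DW} it is deduced from Talagrand's treatment \cite[Section 4.4]{Tal}, which uses generic chaining and the geometry of ellipsoids. Section 5 of the arXiv version of \cite{DW} gives a direct induction on scales, which loses a factor $\log(1/\epsilon)$ in the exponent of the correlation length. Cheng, Otto and Palmieri \cite{COP} obtain sharp asymptotics for a continuum version, using large-scale regularity theory.

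The main simplification in this paper is the proof of Theorem~\ref{thm:animal}. We return to the scheme of \cite{LS}, in which a curve is approximated by inscribed polygons with vertices rounded to grids, and we claim no novelty for that scheme or for the choice of mesh. Union bounds over coarse-grained contours entered the study of the RFIM in \cite{Chalker,FFS}, and the orthogonal decomposition of Lemma~\ref{lem:cost} is used in \cite{OPW}. Two features keep our argument short. First, each polygon is described by integer corrections to the previous one, and a single number, essentially the sum of their norms, controls both the entropy and the variance. Thus curves never have to be sorted by their roughness. Second, we record only whether a winding number is zero, so self-intersections need no attention.

\section{Overview of the proof}

In this section we explain the exponent and reduce Theorem~\ref{thm:main} to Proposition~\ref{prop:decay} and Theorem~\ref{thm:animal}. These are proved, independently of each other, in Sections~\ref{sec:upper} and~\ref{sec:animal}.

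\subsection{Notation and correlation inequalities}

We use $|\cdot|$ for the cardinality of a finite set, the length of an interval and the Euclidean norm of a vector. The restriction of $h$ to $A$ is $h|_A$. Monotonicity is always meant in the weak, coordinatewise sense.

We quote two classical inequalities. \emph{Harris's inequality} \cite{Har,EPW} states that two bounded decreasing functions of finitely many independent real random variables have nonnegative covariance. The \emph{FKG inequality} \cite{FKG} states that two increasing functions of the spins have nonnegative covariance under $\langle\cdot\rangle_U^\pm$, for every realization of $h$ and every finite $\beta$.

The plus measure in $U$ has an increasing density with respect to the minus measure. For $V\subset U$, the plus (minus) measure in $V$ is the plus (minus) measure in $U$ conditioned on all spins in $U\setminus V$ being plus (minus). The FKG inequality therefore gives
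\begin{equation}\label{eq:mono}
0\leq D_v(U)\leq D_v(V)\leq1\qquad\text{for }v\in V\subset U\,.
\end{equation}

\subsection{Emergence of the $3/4$ exponent}

The following heuristic is not used in the proofs, but it guides both of them. Perturb a segment of length $L$ at $n$ geometrically spaced scales, using tents of slope $\delta$ and base $\ell$ at scale $\ell$. A tent covers an area of order $\delta\ell^2$, so deciding whether to use it earns an amount of field of order $\sqrt\delta\,\ell$. All the tents together earn about $n\sqrt\delta\,L$. Their derivatives are orthogonal, so the resulting curve has typical slope at most $\delta\sqrt n$. Its length remains of order $L$ if $\delta=n^{-1/2}$, and then the total gain is $n^{3/4}L$. This competes with the boundary energy when $\epsilon n^{3/4}$ is of order one. Section~\ref{sec:upper} carries out this construction, and Section~\ref{sec:animal} shows that no curve does substantially better.

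\subsection{Upper bound on correlation length}

\begin{proposition}\label{prop:decay}
There is an absolute constant $C_1$ such that, for all $N\geq1$, $\epsilon>0$ and $\beta\in[0,\infty]$,
\[
\epsilon\,\m_{\beta,\Lambda_N,\epsilon}^2\,(\log 2N)^{3/4}\leq C_1\,.
\]
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $C\geq(C_1/\m^2)^{4/3}$ and $N=\lfloor e^{C\epsilon^{-4/3}}\rfloor$. Then $N\geq1$ and $\log2N\geq C\epsilon^{-4/3}$, so Proposition~\ref{prop:decay} gives $\m_{\beta,\Lambda_N,\epsilon}\leq\m$.
\end{proof}

\subsection{Lower bound on correlation length}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\lambda=(2C_0\epsilon)^{-4/3}$ and $1\leq N\leq e^\lambda/2$. By Theorem~\ref{thm:animal}, with probability at least $1-e^{-\lambda}$ we have $\epsilon|h(A)|\leq|\partial A|/2$ for all $A\subset\Lambda_N$. Starting from the constant configuration $\pm1$ and flipping the spins in $A$ changes $H^\pm_{\Lambda_N}$ by $2|\partial A|\pm2\epsilon h(A)$. On our event this is positive for every nonempty $A$, so both ground states agree with their boundary conditions and $D_o(\Lambda_N)=1$. Hence $\m_{\infty,\Lambda_N,\epsilon}\geq1-2e^{-\lambda}$. For $\epsilon$ small enough in terms of $\m$, this exceeds $\m$, and so $\psi(\infty,\m,\epsilon)>e^\lambda/2\geq e^{\lambda/2}$.
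\end{proof}

\section{Upper bound on correlation length}\label{sec:upper}

We now prove Proposition~\ref{prop:decay}. We may assume $0<\beta<\infty$: the boundary influence vanishes at $\beta=0$, and the case $\beta=\infty$ follows by bounded convergence as $\beta\to\infty$. Abbreviate $\m_{\beta,\Lambda_N,\epsilon}$ to $\m_N$.

\subsection{Increments of the $\Gamma$-function}

For finite $U\subset\Z^2$, let
\[
\Gamma(U)=\frac1\beta\log\frac{Z_U^+}{Z_U^-}\,,\qquad \Gamma(\emptyset)=0\,.
\]
By spin-flip symmetry, $\Gamma(U)$ is an odd function of $h|_U$. The inequality $|H_U^+-H_U^-|\leq2|\partial U|$ and direct differentiation give
\begin{equation}\label{eq:Gamma}
|\Gamma(U)|\leq2|\partial U|\,,\qquad \frac{\partial\Gamma(U)}{\partial h_v}=2\epsilon D_v(U)\quad\text{for }v\in U\,.
\end{equation}
The next lemma says that removing a set $T$ from $U$, whenever the field on a part $Q$ of $T$ has positive sum, lowers $\Gamma$ on average.

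\begin{lemma}\label{lem:step}
Let $\emptyset\neq Q\subset T\subset U\subset\{1,\dots,N\}^2$ be deterministic, and put $G=\Gamma(U)-\Gamma(U\setminus T)$. Let $\mathcal E$ be an event whose indicator does not depend on $h|_T$ and is decreasing in $h|_{U\setminus T}$. Then
\[
\E\big[G\,\one_{h(Q)>0}\,\one_{\mathcal E}\big]\geq\tfrac12\,\epsilon\,\m_N^2\sqrt{|Q|}\;\P(\mathcal E)\,.
\]
\end{lemma}

\begin{proof}
We first remove $\mathcal E$. For $v\in U\setminus T$, \eqref{eq:Gamma} and \eqref{eq:mono} give $\partial G/\partial h_v=2\epsilon(D_v(U)-D_v(U\setminus T))\leq0$. So if $\mathcal F$ is generated by the field outside $U\setminus T$, Harris's inequality yields
\[
\E[G\,\one_{\mathcal E}\mid\mathcal F]\geq\E[G\mid\mathcal F]\;\P(\mathcal E\mid\mathcal F)\,.
\]
On the right, the first factor depends only on $h|_T$ and the second only on $h|_{\Z^2\setminus U}$. Multiplying by $\one_{h(Q)>0}$ and using independence, we get $\E[G\one_{h(Q)>0}\one_{\mathcal E}]\geq\E[G\one_{h(Q)>0}]\,\P(\mathcal E)$.

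It remains to bound $\E[G\one_{h(Q)>0}]$. Put $e=\one_Q/\sqrt{|Q|}$ and write $h=\xi e+h^\perp$, where $\xi=h(Q)/\sqrt{|Q|}$ is a standard Gaussian independent of $h^\perp$. Regarding $G$ as a function of the field, let $g(x)=\E\,G(xe+h^\perp)$. This function is odd, because $G$ is odd and $h^\perp$ is symmetric. For $v\in Q$ we have $\partial G/\partial h_v=2\epsilon D_v(U)$. Also $\E D_v(U)\geq\m_N$, by \eqref{eq:mono} and the inclusion $U\subset v+\Lambda_N$. With $b=2\epsilon\sqrt{|Q|}$, it follows that
\[
0\leq g'\leq b\,,\qquad \E[\xi g(\xi)]=\E g'(\xi)\geq b\,\m_N\,,
\]
where the equality is Gaussian integration by parts. Since $|g(x)|\leq b|x|$ and $\E|\xi|^3<2$, the Cauchy--Schwarz inequality gives
\[
(b\,\m_N)^2\leq\E|g(\xi)|\cdot\E\big[\xi^2|g(\xi)|\big]\leq2b\,\E|g(\xi)|\,.
\]
As $g$ is odd and increasing, $\E[G\one_{h(Q)>0}]=\frac12\E|g(\xi)|\geq b\,\m_N^2/4$, which is the claimed bound.
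\end{proof}

\subsection{Construction of a random graph}

Assume $N\geq16$, and set
\[
n=\lfloor\log_{16}N\rfloor\,,\qquad M=4^{2n}\leq N\,,\qquad \delta=n^{-1/2}\,,\qquad \Omega=\{1,\dots,M\}^2\,.
\]
List the intervals $[i4^k,(i+1)4^k]\subset[0,M]$, with integers $i$ and $n<k\leq2n$, as $I_1,\dots,I_J$ in order of decreasing length, breaking ties from left to right. Then $\sum_j|I_j|=nM$, and $\delta|I_j|\geq4^{n+1}/\sqrt n\geq16$ for every $j$. The tent over $I_j$ is the function
\[
\tau_j(x)=\delta\dist(x,\R\setminus I_j)\,.
\]
The tents over intervals of a given length $\ell$ have height $\delta\ell/2$ and are nonzero on disjoint sets. Summing a geometric series, we obtain
\begin{equation}\label{eq:tents}
\sum_j\tau_j<M\quad\text{everywhere},\qquad \sum_{j>i}\tau_j\leq\frac{\delta|I_i|}6\quad\text{on }I_i\,.
\end{equation}

We define functions $f_0=0,f_1,\dots,f_J$ on $[0,M]$, and let $U_j=\{(x,y)\in\Omega:y>f_j(x)\}$. Given $f_{j-1}$, the $j$-th triangle and its tip are
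\begin{align*}
T_j&=\{(x,y)\in\Omega:0<y-f_{j-1}(x)\leq\tau_j(x)\}\,,\\
Q_j&=\{(x,y)\in T_j:y-f_{j-1}(x)>\delta|I_j|/6\}\,.
\end{align*}
If $h(Q_j)>0$, we \emph{accept} $j$ and set $f_j=f_{j-1}+\tau_j$, so that $U_j=U_{j-1}\setminus T_j$. Otherwise we \emph{reject} $j$ and set $f_j=f_{j-1}$.

\begin{lemma}\label{lem:geometry}
For every sequence of acceptances and rejections, the following hold.
\begin{enumerate}
\item[(i)] $\sqrt{|Q_j|}\geq\sqrt\delta\,|I_j|/7$ for all $j$.
\item[(ii)] Let $i<j$. If $i$ is accepted, then $Q_i\cap U_{j-1}=\emptyset$. If $i$ is rejected, then $Q_i\subset U_{j-1}\setminus T_j$.
\item[(iii)] $|\partial U_J|\leq6M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:tents}, no triangle is cut off by the top of $\Omega$. On the middle half of $I_j$ we have $\tau_j\geq\delta|I_j|/4$. Hence at least $|I_j|/2$ columns each contain at least $\lfloor\delta|I_j|/12\rfloor\geq\delta|I_j|/24$ points of $Q_j$, and $|Q_j|\geq\delta|I_j|^2/48$.

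(ii) If $i$ is accepted, then $Q_i\subset T_i$ is removed at step $i$. If $i$ is rejected and $(x,y)\in Q_i$, then $x\in I_i$, and \eqref{eq:tents} gives $y>f_i(x)+\delta|I_i|/6\geq f_{j-1}(x)+\tau_j(x)$.

(iii) The derivatives $\tau_j'$ are orthogonal in $L^2[0,M]$. Indeed, if two of the intervals overlap, the shorter lies in one half of the longer, and each $\tau_j'$ has integral zero and is constant on each half of $I_j$. Therefore $\int_0^M(f_J')^2\leq\delta^2\sum_j|I_j|=M$, and so $\int_0^M|f_J'|\leq M$. The set $U_J$ has $2M$ vertical boundary edges, and at most $2M$ horizontal ones that leave $\Omega$. Between columns $x$ and $x+1$ of $\Omega$ it has at most $1+|f_J(x+1)-f_J(x)|$ boundary edges. The total is at most $5M+\int_0^M|f_J'|\leq6M$.
\end{proof}

\subsection{Probabilistic analysis of the construction}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Let $N\geq16$. Fix $j$ and a sequence of outcomes for the first $j-1$ decisions. These outcomes determine $U_{j-1}$, $T_j$ and $Q_1,\dots,Q_j$, and the event that they occur is
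\[
\mathcal E=\bigcap_{i<j\text{ accepted}}\{h(Q_i)>0\}\ \cap\bigcap_{i<j\text{ rejected}}\{h(Q_i)\leq0\}\,.
\]
By Lemma~\ref{lem:geometry}(ii), $\one_{\mathcal E}$ does not depend on $h|_{T_j}$ and is decreasing in $h|_{U_{j-1}\setminus T_j}$. So Lemma~\ref{lem:step} applies to $Q_j\subset T_j\subset U_{j-1}$. Using Lemma~\ref{lem:geometry}(i) and summing over the possible outcomes, we find
\[
\E[\Gamma(U_{j-1})-\Gamma(U_j)]\geq\tfrac1{14}\,\epsilon\,\m_N^2\sqrt\delta\,|I_j|\,.
\]
Now sum over $j$. Since $U_0=\Omega$ is deterministic and $\Gamma(\Omega)$ is odd, $\E\Gamma(U_0)=0$. By \eqref{eq:Gamma} and Lemma~\ref{lem:geometry}(iii),
\[
\tfrac1{14}\,\epsilon\,\m_N^2\,n^{3/4}M\leq-\E\Gamma(U_J)\leq12M\,.
\]
As $\log2N\leq7n$, this proves the proposition for $N\geq16$.

For $N<16$ it suffices to bound $\epsilon\,\m_N^2$. By \eqref{eq:mono}, \eqref{eq:Gamma} and Gaussian integration by parts,
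\[
\epsilon\,\m_N^2\leq\epsilon\,\E D_o(\{o\})=\tfrac12\E[h_o\Gamma(\{o\})]\leq4\,.\qedhere
\]
\end{proof}

\section{Upper bound on greedy lattice animal}\label{sec:animal}

It remains to prove Theorem~\ref{thm:animal}. Set
\[
K=\big\lceil\sqrt{6\lambda}\,\big\rceil^2\,,\qquad \delta=K^{-1/2}\,.
\]
Then $1/\delta$ is an integer and $6\lambda\leq K\leq24\lambda$. Since $\lambda\geq\log(2N)$, we also have $(2N+2)^2\leq2^K$.

\subsection{Reduction to contours}

Let $\Lambda^*$ be the set of vertices of the dual lattice $\Z^2+(\frac12,\frac12)$ in $[-N-\frac12,N+\frac12]^2$, so that $|\Lambda^*|\leq2^K$. A \emph{contour} is a simple closed nearest-neighbor path $\gamma$ in $\Lambda^*$, and $L(\gamma)\leq2^K$ denotes its length. For any closed polygonal curve $P$, possibly self-intersecting or constant, let $\In(P)$ be the finite set of points of $\Z^2$ that are not on $P$ and around which $P$ has nonzero winding number.

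\begin{proposition}\label{prop:contour}
With probability at least $1-e^{-K}$, every contour $\gamma$ satisfies
\[
|h(\In(\gamma))|\leq10^3K^{3/4}L(\gamma)\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:animal}]
Given $A\subset\Lambda_N$, orient the edges dual to $\partial A$ so that $A$ lies on their left. Each dual vertex has equal in-degree and out-degree, so these edges split into oriented contours $\gamma^1,\dots,\gamma^r$ of total length $|\partial A|$. Their winding numbers add up to $\one_A$, since both functions vanish far away and have the same jump across every edge. The winding number of $\gamma^i$ is $\pm\one_{\In(\gamma^i)}$. On the event of Proposition~\ref{prop:contour} we thus have $|h(A)|\leq\sum_i|h(\In(\gamma^i))|\leq10^3K^{3/4}|\partial A|$. The theorem follows because $\lambda\leq K\leq24\lambda$.
\end{proof}

\subsection{A multi-scale representation by rounded polygons}

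Fix a contour $\gamma$, and let $n=\lceil\log_2L(\gamma)\rceil\leq K$. Starting at one of its vertices, traverse $\gamma$ at unit speed and then rest until time $2^n$. This makes $\gamma$ a $1$-Lipschitz function on the circle $\R/2^n\Z$. For $0\leq k\leq n$, let $\T_k$ be the set of the $2^{n-k}$ multiples of $2^k$ in this circle. Define two closed curves, both linear between consecutive times in $\T_k$, as follows:
\begin{itemize}
\item $\gamma_k$ agrees with $\gamma$ on $\T_k$;
\item for $t\in\T_k$, $P_k(t)$ is a point of the grid $\gamma(0)+\delta2^k\Z^2$ nearest to $\gamma(t)$.
\end{itemize}
Then $|P_k-\gamma_k|\leq\delta2^k$ at all times. The curve $P_n$ is constant and equal to $\gamma(0)$, and $P_0=\gamma$ because $1/\delta$ is an integer.

Let $k<n$ and $t\in\T_k$. The point $P_{k+1}(t)$ is either a point of $\gamma(0)+\delta2^{k+1}\Z^2$ or the midpoint of two such points. In both cases it lies in $\gamma(0)+\delta2^k\Z^2$, so
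\begin{equation}\label{eq:code}
P_k(t)=P_{k+1}(t)+\delta2^ka_k(t)\qquad\text{with }a_k(t)\in\Z^2\,.
\end{equation}
The curve $P_k$ is determined by $P_{k+1}$ and the array $a_k=(a_k(t))_{t\in\T_k}$. We give this array the \emph{cost}
\[
w_k=\sum_{t\in\T_k}\big(3+|a_k(t)|\big)\,.
\]
The next two lemmas are deterministic. The first bounds the total cost, and the second bounds the area between successive polygons in terms of the cost.

\begin{lemma}\label{lem:cost}
We have $\sum_{k<n}2^kw_k\leq7K2^n$.
\end{lemma}

\begin{proof}
Let $d_k=\gamma_k-\gamma_{k+1}$. This function vanishes on $\T_{k+1}$ and is a sum of disjoint vector-valued tents with peaks at $\T_k\setminus\T_{k+1}$, so $\sum_{t\in\T_k}|d_k(t)|=\frac12\int|d_k'|$. The derivative $\gamma_k'$ is obtained by averaging $\gamma'$ over dyadic intervals of length $2^k$. Hence the $d_k'$ are martingale differences, and are orthogonal in $L^2$. By the Cauchy--Schwarz inequality,
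\[
\sum_{k<n}\int|d_k'|\leq\Big(n2^n\sum_{k<n}\int|d_k'|^2\Big)^{1/2}\leq\Big(n2^n\int|\gamma'|^2\Big)^{1/2}\leq\sqrt n\,2^n\,.
\]
The bound on the rounding errors gives $|a_k(t)|\leq3+|d_k(t)|/(\delta2^k)$. Therefore
\[
\sum_{k<n}2^kw_k\leq6n2^n+\delta^{-1}\sqrt n\,2^n\leq7K2^n\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:area}
For $k<n$, the number $V_k=|\In(P_k)\,\triangle\,\In(P_{k+1})|$ satisfies $V_k\leq52\,(\delta4^kw_k+2^n)$.
\end{lemma}

\begin{proof}
By homotopy invariance of the winding number, each point of the symmetric difference lies on one of the curves $(1-s)P_k+sP_{k+1}$ with $0\leq s\leq1$. So, for some $t\in\T_k$, it is within distance
\[
r_t=\delta2^k\max\big(|a_k(t)|,|a_k(t+2^k)|\big)
\]
of the segment from $P_k(t)$ to $P_k(t+2^k)$. Since $\gamma$ is $1$-Lipschitz and $\delta\leq1$, this segment has length at most $3\cdot2^k$. For the same reasons $|\gamma_k-\gamma_{k+1}|\leq2^k$, and so $r_t\leq4\cdot2^k$. The unit squares centered at the lattice points within distance $r_t$ of the segment fit in a rectangle of dimensions $(3\cdot2^k+2r_t+2)\times(2r_t+2)$. There are thus at most $26\cdot2^k(r_t+1)$ such points. Sum over $t\in\T_k$, using $\sum_tr_t\leq2\delta2^kw_k$.
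\end{proof}

\subsection{The union bound}

\begin{proof}[Proof of Proposition~\ref{prop:contour}]
A \emph{code} consists of a point $z\in\Lambda^*$, integers $0\leq k<n\leq K$, and arbitrary arrays $a_j\in(\Z^2)^{\T_j}$ for $k\leq j<n$. Whether or not it comes from a contour, a code defines curves $P_n\equiv z,P_{n-1},\dots,P_k$ through \eqref{eq:code}. It also defines the costs $w_k,\dots,w_{n-1}$, the number $V_k$, and the random variable
\[
X_k=h(\In(P_k))-h(\In(P_{k+1}))\,,
\]
which is a centered Gaussian of variance $V_k$.

For $s,x>0$, Markov's inequality applied to $e^{\pm X_k/s}$ gives $\P(|X_k|>V_k/s+sx)\leq2e^{-x}$. We choose $s=\sqrt\delta\,2^k$ and $x=3K+\sum_{j=k}^{n-1}w_j$. Because
\[
\sum_{a\in\Z^2}e^{-3-|a|}\leq e^{-3}\Big(\sum_{i\in\Z}e^{-|i|/2}\Big)^2<1\,,
\]
the sum of $\exp(-\sum_{j=k}^{n-1}w_j)$ over all choices of the arrays is at most $1$ for each $(z,n,k)$. There are at most $2^KK^2$ such triples. Hence, outside an event of probability at most $2\cdot2^KK^2e^{-3K}\leq e^{-K}$, every code satisfies
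\begin{equation}\label{eq:good}
|X_k|\leq\frac{V_k}{\sqrt\delta\,2^k}+\sqrt\delta\,2^k\Big(3K+\sum_{j=k}^{n-1}w_j\Big)\,.
\end{equation}

Suppose that \eqref{eq:good} holds for all codes, and let $\gamma$ be a contour. Its rounded polygons give one code for each $k<n$. Since $P_0=\gamma$ and $\In(P_n)=\emptyset$, we have $h(\In(\gamma))=\sum_{k<n}X_k$. We sum \eqref{eq:good} over $k$, using Lemma~\ref{lem:area} for the first term and $\sum_{k\leq j}2^k\leq2^{j+1}$ for the last. This gives
\[
|h(\In(\gamma))|\leq54\sqrt\delta\sum_{k<n}2^kw_k+\frac{104\cdot2^n}{\sqrt\delta}+3K\sqrt\delta\,2^n\leq485\,K^{3/4}2^n\,,
\]
where the second inequality uses Lemma~\ref{lem:cost} and $\delta=K^{-1/2}$. Since $2^n<2L(\gamma)$, the proof is complete.
\end{proof}

\end{document}
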